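\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Adiabatic localization in oval billiards with rough curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
PACS: 05.45.Mt, 03.65.Sq, 42.25.-p
\begin{abstract}
Whispering-gallery waves in an oval billiard spread over a wide band of
angular momenta, but keep their index in a basis adapted to the adiabatic
invariant. We determine how smooth the wall must be for this to hold.
Three continuous derivatives suffice for all high angular mode numbers, and
any Sobolev order above $5/2$ suffices for a set of density one.
Counterexamples show that neither exponent can be lowered.
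\end{abstract}

Whispering-gallery resonators are useful because their modes can be
labelled, and hence selected, by a few quantum numbers. In a circular cavity
one of these is the angular momentum. When the cavity is deformed, one has to
ask which label takes its place, and how much roughness of the wall the new
label tolerates. N\"ockel \cite{noeckel} touched on both questions. In
computed states of a dielectric quadrupole he found an angular-momentum
plateau whose width is proportional to the wavenumber. He traced it to the
oscillation of the adiabatic invariant curves of
Refs.~\cite{robnik,nature}, and proposed that localization be measured in a
basis adapted to these curves. He also argued, by comparing time scales, that
three continuous derivatives of the boundary should account for the
confinement of grazing rays. In this paper we prove that waves are localized
in such a basis, and we find the smoothness that this requires.

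For rays, Lazutkin's theorem on caustics was first proved with 553
derivatives \cite{lazutkin}, a number that Douady \cite{douady} is usually
credited with lowering to six. A jump of the curvature removes all caustics
near the wall \cite{hubacher}. For waves, the quantization rule goes back to
Keller and Rubinow \cite{keller}. Quasimodes are obtained from
boundary-layer expansions \cite{babich} or from KAM theory \cite{lazutkin},
and are also available for dielectric cavities \cite{popov}. These
constructions differentiate the curvature repeatedly. The scattering of a
whispering-gallery wave by one curvature jump is treated in
Refs.~\cite{kirp,zlobina}. We know of no earlier determination of a
regularity threshold for these waves.

By an \emph{oval} we mean a bounded convex domain $\Omega$ with $C^2$
boundary and positive curvature $\kappa(s)$, where $s$ is counterclockwise
arc length and $L$ is the perimeter. The oval is of class $C^{2+\alpha}$ or
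$H^{2+\beta}$ if $\kappa\in C^\alpha$ or $\kappa\in H^\beta$. We impose the
Dirichlet condition. Let $-a_j$ be the zeros of the Airy function, and put
\be
\psi_j(Y)=\frac{{\rm Ai}(Y-a_j)}{{\rm Ai}'(-a_j)},\qquad
t(s)=2^{-1/3}\int_0^s\kappa^{2/3}\,ds,\qquad T=t(L).
\ee
For integers $m,j\ge1$, let $k=k_{mj}$ be the positive root of the
Keller--Rubinow condition
\be\label{quant}
kL-a_jk^{1/3}T=2\pi m .
\ee
If $z$ is the distance to the wall and $s$ the foot point, the adapted states
are
\be\label{state}
u_{mj}=L^{-1/2}\,e^{iks-ia_jk^{1/3}t(s)}\,\mu^{1/2}\psi_j(\mu z),\qquad
\mu(s)=\bigl(2\kappa(s)k^2\bigr)^{1/3},
\ee
for $z<1/(2\max\kappa)$, and zero elsewhere. Their norms are at most $1$ and
tend to $1$. The turning point $\mu z=a_j$ corresponds to angles of incidence
with $\cos^2\chi=a_j(2\kappa/k)^{2/3}$, so $j$ quantizes the adiabatic
invariant $\kappa^{-1/3}\cos\chi$.

For rough $\kappa$ these states need not be differentiable. We therefore
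measure their quality by the \emph{defect}
\be\label{defect}
d(u,k)=\bigl\|B_k(1+B_k^2)^{-1/2}u\bigr\|,\qquad B_k=k^{-1}(\Delta+k^2).
\ee
If $v_n$ are the orthonormal eigenfunctions and $\omega_n$ their wavenumbers,
then $d^2$ is comparable to
$\sum_n|\ip{u}{v_n}|^2\min(1,|\omega_n-k|^2)$. A small defect has two
consequences, both immediate from the spectral theorem. First, $u$ is close
to a true quasimode:
\be\label{quasi}
v=(1+B_k^2)^{-1/2}u\quad\hbox{has}\quad \|v-u\|\le d,\quad \|B_kv\|=d .
\ee
Second, the wave stays in the state $u$ for a long time $\tau$:
\be\label{time}
\|e^{-i\tau\sqrt{-\Delta}}u-e^{-i\tau k}u\|\le C(1+|\tau|)\,d .
\ee

\begin{thm}\label{pos}
{\rm(a)} Let the oval be of class $H^{2+\beta}$ with $\beta>1/2$. There are
$\delta=\delta(\beta)>0$ and a set of exceptional $m$, with
$O(m_0^{1-\delta})$ elements below $m_0$, such that for all other $m$
\[
d(u_{mj},k_{mj})\le m^{-\delta}\qquad\hbox{for all } j\le m^\delta .
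\]
{\rm(b)} If $\kappa'\in L^p$ for some $p>1$, in particular if the oval is of
class $C^3$, then $d(u_{mj},k_{mj})\to0$ as $m\to\infty$ for every $j$,
without exceptions.
\end{thm}

\begin{thm}\label{neg}
{\rm(a)} There are an oval of class $C^{5/2}$ and $c>0$ such that
\be\label{fail}
d(u_{m1},k)\ge c\qquad\hbox{whenever }|k-k_{m1}|\le\sqrt m ,
\ee
for all $m$ in a set of positive upper density.
{\rm(b)} There is an oval of class $C^{2+\alpha}$ for every $\alpha<1$ in
which Eq.~(\ref{fail}) holds for infinitely many $m$.
\end{thm}

The critical order is thus $3$ for all mode numbers and $5/2$ for most of
them, on both the H\"older and the Sobolev scale. Since $k$ is free in
Eq.~(\ref{fail}), the failure is more than a shift of the frequency.
Theorem~\ref{pos}(a) covers nowhere differentiable curvatures, for which the
diffusion constant of Ref.~\cite{noeckel}, proportional to
$\int\kappa'^2\kappa^{-4}ds$, is infinite.

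The two exponents can be anticipated in first-order perturbation theory. The
amplitude for a transition $j\to l$ during one turn is essentially a Fourier
coefficient of $\kappa'/\kappa$ at the frequency $k^{1/3}(a_l-a_j)$. This
tends to zero if $\kappa'$ is integrable, while its mean square over $k$
tends to zero as soon as $\beta>1/2$. Averaging over the spectral parameter
in this way is familiar from Schr\"odinger operators with slowly decaying
potentials \cite{christ}. The usual adiabatic theorem \cite{kato} does not
justify the argument, because the coupling is both rough and unbounded. We
shall derive coupled-mode equations obeyed by \emph{every} approximate
solution of the wave equation, and then estimate them by Young integration.

We first straighten the wall without differentiating $\kappa$. Assume that
$\kappa\in C^\alpha$ for some $0<\alpha<1$; recall that
$H^\beta\subset C^{\beta-1/2}$ for $1/2<\beta\le1$. Throughout, $k$ is large,
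and $C,c$ are positive constants independent of $k$, of the mode indices and
of the wave. By the Kellogg--Warschawski theorem \cite{pomm}, a conformal map
$\Phi$ of the unit disk onto $\Omega$ is $C^{2+\alpha}$ on the closed disk,
with $\Phi'\ne0$. In the coordinates $\Phi(e^{i(x+iy)})$, $y\ge0$, the metric
is $\rho\,(dx^2+dy^2)$, where $\rho=e^{2\phi}$ and $\phi$ is harmonic. With a
subscript $0$ for values at $y=0$, we have $ds=e^{\phi_0}dx$ and
$\phi_y(x,0)=-\kappa e^{\phi_0}$. We regard boundary functions as functions of
$x$, $s$ or $t$, as convenient, and set
\be
\lambda=k^{1/3},\quad Y=\lambda^2y,\quad
b=\tfrac13\log(2\kappa)+\phi_0,\quad q=\frac{dt}{ds},\quad
\gamma=\frac{d\phi_0}{ds}.
\ee

The roughness of a boundary function $g$ is measured by
\[
\|g\|_{(\lambda)}=\inf_{\tilde g}
\bigl(\lambda\|g-\tilde g\|_2+\lambda^{-1}\|\tilde g'\|_2\bigr).
\]
This is comparable to
$\lambda(\sum_N|\hat g(N)|^2\min(1,N^2\lambda^{-4}))^{1/2}$, and hence to
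$\lambda$ times the $L^2$ modulus of continuity at distance $\lambda^{-2}$.
The infimum is attained, up to a constant, by convolution with a positive
Schwartz kernel of integral one and width $\lambda^{-2}$, whose spectrum lies
in $|N|\le\lambda^2$. We call this the \emph{standard smoothing}.

Let $\eps\in[\lambda^{-1/2},1]$ be such that
$\|\kappa\|_{(\lambda)}\le C\eps$. The same bound then holds for $b$, $q$,
$\phi_y(\cdot,0)$ and $\gamma$. Indeed, $\phi_0$ and the changes of variable
are $C^1$, and $d\phi_0/dx$ is, up to sign, the Hilbert transform of
$\kappa e^{\phi_0}$. Let $\tilde q,\tilde\gamma$ be the standard smoothings,
and let $\tilde b$ be any smooth periodic function with
\be\label{btilde}
|\tilde b|\le C,\qquad
\lambda\|b-\tilde b\|_2+\lambda^{-1}\|\tilde b'\|_2\le C\eps .
\ee

Choose $y_0$ so small that $1/2\le\rho/\rho_0\le2$ for $y\le y_0$, and put
$\tilde\rho(x,y)=\rho(x,\min(|y|,y_0))$. This is a Lipschitz function, and
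\be\label{expand}
k(\tilde\rho-\rho_0)=-\lambda e^{3b}|Y|+R,\qquad
|R|\le h_0(x)\,(|Y|+Y^2),\qquad \|h_0\|_2\le C\eps .
\ee
To see this, write $\phi_y(\cdot,0)=g_1+g_2$ with
$\lambda^{-1}\|g_1'\|_2+\lambda\|g_2\|_2\le C\eps$. Let a star denote the
radial maximal function of the Poisson integral, which is bounded on $L^2$.
Then
\[
|\phi_y(x,y)-\phi_y(x,0)|\le y\,(|\partial_x|g_1)^*+2g_2^* .
\]
Integrating $\rho_y=2\rho\phi_y$ gives Eq.~(\ref{expand}) for $|y|\le y_0$,
with $h_0=C(\lambda^{-1}+\lambda^{-1}(|\partial_x|g_1)^*+\lambda g_2^*)$. For
$|y|>y_0$ we simply have $|R|\le Cky^2=C\lambda^{-1}Y^2$.

The transverse motion is governed by
$H_b=-e^{-2b}\partial_Y^2+e^bY$ on $Y>0$. The functions
\be
e_l=\lambda e^{\tilde b/2}\psi_l(e^{\tilde b}Y),\qquad
H_{\tilde b}\,e_l=a_le_l,
\ee
form an orthonormal basis of $L^2((0,\infty),dy)$ at each point of the wall.
Write $a_{ln}=a_l-a_n$. The standard Airy asymptotics give
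\be\label{airy}
a_l\asymp l^{2/3},\qquad |a_{ln}|\ge\frac{c\,|l-n|}{\max(l,n)^{1/3}},\qquad
\|Y^{r}\partial_Y^{r'}e_l\|\le Ca_l^{r+r'/2}\quad(r,r'\le2).
\ee
The matrix elements that we need are known \cite{good}. Integration by parts
gives $a_{nl}\ip{\psi_l'}{\psi_n}=1$ for $n\neq l$. With
$H_0=-\partial_Y^2+Y$, the relations $[H_0,Y]=-2\partial_Y$ and
$[H_0,Y\partial_Y]=2H_0-3Y$ then yield
\be\label{D}
de_l=d\tilde b\,\sum_nD_{ln}e_n,\qquad D_{ll}=0,\qquad
D_{ln}=\frac{6}{a_{nl}^3}=O\Bigl(\frac{\max(l,n)}{|l-n|^3}\Bigr).
\ee
For sequences we use the norms $|c|_r^2=\sum_ll^{2r}|c_l|^2$.

Now let $v\in H^2(\Omega)\cap H^1_0(\Omega)$ be arbitrary, and put $f=B_kv$
and $M=\|v\|+\|f\|$. Green's formula gives $\|\nabla v\|\le kM$. Extend $v$,
$f$ and $e_l$ as odd functions of $y$. Let $\chi_0,\chi_1$ be even smooth
cutoffs with values in $[0,1]$, equal to $1$ near $0$, and supported in
$|\cdot|^2\le\frac12\min\tilde\rho$ and $|\cdot|<y_0$, respectively. Put
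$P=\chi_0(-i\partial_y/k)$ and $V=P\chi_1v$. Then
\be\label{Veq}
V_{xx}+V_{yy}+k^2\tilde\rho V=kG,\qquad
G=P\chi_1\rho f+k^{-1}P[\partial_y^2,\chi_1]v+k[\tilde\rho,P]\chi_1v .
\ee
Let ${\cal M}(x)$ be the norm of $|v|+|v_y|/k+|f|$ in $L^2(0,y_0)$, so that
$\|{\cal M}\|_2\le CM$. Since $\tilde\rho$ is Lipschitz, Schur's test gives
$\|[\tilde\rho,P]\|\le C/k$, and so $\|G(x,\cdot)\|\le C{\cal M}(x)$.

The cutoff $P$ provides a bound on \emph{every} cross section, by an energy
flux argument of the kind used for rough metrics in Ref.~\cite{smith}. The
quantity
\[
{\cal E}(x)=\|V_x\|^2+k^2\ip{\tilde\rho V}{V}-\|V_y\|^2
\]
is comparable to $\|V_x\|^2+k^2\|V\|^2$, and
${\cal E}'=2k\,{\rm Re}\ip{G}{V_x}+k^2\ip{\tilde\rho_xV}{V}$. Both $\cal E$
and $|{\cal E}'|$ have integral at most $Ck^2M^2$, so
$\sup{\cal E}\le Ck^2M^2$. Define the forward and backward waves and their
amplitudes by
\[
w^\pm=\tfrac12e^{\phi_0/2}\Bigl(V\pm\frac{V_s}{ik}\Bigr),\qquad
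p_l^\pm=\ip{w^\pm}{e_l}.
\]
They satisfy
\be\label{flux}
\sup_s|p^\pm|_0\le CM,\qquad
\int|p^\pm|_0^2\,ds\le\frac12\int\bigl(\rho_0\|V\|^2+k^{-2}\|V_x\|^2\bigr)dx
\le\frac32M^2 .
\ee
We call a family of functions $E_l$ \emph{negligible} if
$|E_l|\le l^{4/3}h$, where $h$ is independent of $l$ and
$\|h\|_1\le C\eps M$.

\begin{lem}\label{modes}
There are periodic functions $\zeta_l=O(\lambda^{-1/2})$ such that
$c_l=e^{-iks+i\lambda a_lt}(p_l^++\zeta_lp_l^-)$ satisfies, for
$0\le t\le T$,
\be\label{coupled}
\frac{dc}{dt}=X'(t)\,c+F+E,\qquad
X'_{ln}(t)=\tilde b'(t)\,D_{ln}\,e^{i\lambda a_{ln}t}.
\ee
Here $E$ is negligible, and
$F_l=-\frac{i}{2q}e^{\phi_0/2}e^{-iks+i\lambda a_lt}\ip{\chi_1f}{e_l}$, so
that $\int|F|_0\,dt\le C\|f\|$.
\end{lem}

\begin{proof}
By Eq.~(\ref{expand}), Eq.~(\ref{Veq}) reads, for $y>0$,
\[
V_{ss}+\gamma V_s+k^2V=2k\lambda qH_bV+k\rho_0^{-1}(G-RV),
\]
or equivalently
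\[
w^\pm_s=\pm ikw^\pm+\tfrac\gamma2w^\mp\mp i\lambda qH_b(w^++w^-)
\mp\tfrac i2e^{-3\phi_0/2}(G-RV).
\]
We pair this with $e_l$ and estimate the error terms by Eq.~(\ref{airy}).

Replacing $H_b$ by $H_{\tilde b}$ costs $C\lambda|b-\tilde b|a_lM$, and the
term $RV$ contributes at most $Ch_0a_l^2M$. For the terms of $G$, note that
$P=\chi_0(-i\partial_Y/\lambda)$, so
$\|(1-P)g\|\le C\lambda^{-2}\|\partial_Y^2g\|$. The first term of $G$
therefore gives $\rho_0\ip{\chi_1f}{e_l}+O(\lambda^{-2}a_l{\cal M})$. The
second is $P$ applied to a function supported in $|y|\ge c$, so it
contributes at most $C{\cal M}\|yPe_l\|\le C\lambda^{-2}a_l{\cal M}$. For the
third, $e_l$, $Ye_l$ and $|Y|e_l$ all lie in $H^2$ of the whole line, and
$[Y,P]=i\lambda^{-1}\chi_0'(-i\partial_Y/\lambda)$, where $\chi_0'$ vanishes
near $0$. Hence
\begin{align*}
\|k[\tilde\rho,P]e_l\|
&\le C\lambda\bigl(\|Y(1-P)e_l\|+\|(1-P)|Y|e_l\|\bigr)+\|RPe_l\|+\|Re_l\|\\
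&\le C(\lambda^{-1}+h_0)\,a_l^2 ,
\end{align*}
and this term contributes at most ${\cal M}$ times the last expression. All
these errors are negligible. Thus
\begin{align}\label{peq}
\frac{dp_l^\pm}{ds}={}&\pm i(k-\lambda qa_l)p_l^\pm
+\bigl(\tfrac\gamma2\mp i\lambda qa_l\bigr)p_l^\mp
+\frac{d\tilde b}{ds}(Dp^\pm)_l\nonumber\\
&\mp\tfrac i2e^{\phi_0/2}\ip{\chi_1f}{e_l}+E_l^\pm
\end{align}
with $E^\pm$ negligible.

It remains to decouple the backward wave. Put
$\zeta_l=(\tilde\gamma/2-i\lambda\tilde qa_l)/(2ik)$ if
$a_l\le\lambda^{3/2}$, and $\zeta_l=0$ otherwise. Then
\[
|\zeta_l|\le C\min(\lambda^{-1/2},\ \lambda^{-2}a_l,\ \lambda^{-1}l^{1/3}).
\]
Differentiate $p_l^++\zeta_lp_l^-$ by means of Eq.~(\ref{peq}). The result is
Eq.~(\ref{coupled}), up to the following four terms, in which primes mean
$d/ds$.
\begin{itemize}
\item The term $(\gamma/2-i\lambda qa_l-2ik\zeta_l)p_l^-$ is at most
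$C\lambda a_l(|\gamma-\tilde\gamma|+|q-\tilde q|)M$ if
$a_l\le\lambda^{3/2}$. Otherwise it is at most
$C\lambda a_lM\le C\lambda^{-1/2}a_l^2M$.
\item The term $\zeta_l'p_l^-$ is at most
$C\lambda^{-2}a_l(|\tilde\gamma'|+|\tilde q'|)M$.
\item By Eq.~(\ref{peq}), the term
$\zeta_l[(p_l^-)'+i(k+\lambda qa_l)p_l^-]$ is at most
\[
C\lambda^{-1}l^{4/3}(M+|\tilde b'|M+{\cal M})+C|E_l^-| .
\]
\item The term $-\tilde b'\sum_nD_{ln}\zeta_np_n^-$ is at most
$C\lambda^{-1}|\tilde b'|\,l^{4/3}M$, because
$\sum_nD_{ln}^2n^{2/3}\le Cl^{8/3}$.
\end{itemize}
Each of them is negligible.
\end{proof}

The source term in Lemma~\ref{modes} is the overlap with the state
(\ref{state}). Put
$U_j=L^{-1/2}e^{iks-i\lambda a_jt}e^{-\phi_0/2}\chi_1e_j$, where $s$ and $t$
are taken at the boundary point $(x,0)$. For $k=k_{mj}$,
\be\label{compare}
\|u_{mj}-U_j\|+\|u_{mj}-U_j\rho_0/\rho\|\le Cj^C\lambda^{-\alpha}
\ee
in $L^2(\Omega)$. Indeed, $\Phi$ is conformal and $C^2$, so the point $(x,y)$
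has foot point $s(x)+O(y^2)$ and distance $z=e^{\phi_0}y+O(y^2)$. The phases
of $u_{mj}$ and $U_j$ therefore differ by $O(a_j\lambda^{-1}Y^2)$. Also
$\mu z=e^bY$ and $\mu=\lambda^2e^{b-\phi_0}$, up to factors $1+O(y^\alpha)$.
Now $\psi_j$ and $\psi_j'$ are polynomially bounded in $j$ and decay
exponentially beyond $a_j$, while $\|b-\tilde b\|_2\le C/\lambda$. The mean
value theorem gives Eq.~(\ref{compare}). Since
$\int_0^TF_j\,dt=-\frac i2L^{1/2}\ip{f}{U_j\rho_0/\rho}$, we obtain
\be\label{overlap}
\int_0^TF_j\,dt=-\tfrac i2L^{1/2}\ip{f}{u_{mj}}+O(j^C\lambda^{-\alpha}M).
\ee

The coupling $X'$ in Eq.~(\ref{coupled}) can be large, but its primitive $X$
will turn out to be small. The next lemma shows that this is enough. It is a
version, in the range of Young's integral \cite{young}, of the a priori
estimate for unbounded rough drivers in Refs.~\cite{bailleul,deya}, and we
follow their method. Fix
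\[
\tfrac12<\theta\le\tfrac34,\qquad \tfrac32<\nu<\min(3\theta,2),\qquad
\nu'=3-\nu .
\]
The Hilbert norm
$\tn{X}^2=\sum_{l,n}(l^{-2\nu}+l^{-6}n^{2\nu'})|X_{ln}|^2$ satisfies
$|Xc|_{-\nu}\le\tn{X}\,|c|_0$ and $|Xc|_{-3}\le\tn{X}\,|c|_{-\nu'}$.

\begin{lem}\label{young}
Let $X(t)$ be Lipschitz in this norm, and put
\be\label{eta}
\eta^2=\int_0^T\!\!\int_0^T
\frac{\tn{X(t)-X(t')}^2}{|t-t'|^{1+2\theta}}\,dt\,dt' .
\ee
Suppose that $c'=X'c+Z$, with $\sup|c|_0\le M$ and
$\int_0^T|Z|_{-2}\,dt\le M$. There are $\eta_0>0$ and $C$, depending only on
$\theta,\nu,T$, such that $\eta\le\eta_0$ implies
\[
\Bigl|c(T)-c(0)-\int_0^TZ\,dt\Bigr|_{-3}\le C\eta M .
\]
\end{lem}

\begin{proof}
We may assume $M=1$ and $\eta>0$. Let $W(t)$ be the inner integral in
Eq.~(\ref{eta}). The Sobolev embedding on $[t_1,t_2]$ gives
\[
\tn{X(t_2)-X(t_1)}^2\le C(t_2-t_1)^{2\theta-1}\int_{t_1}^{t_2}W\,dt .
\]
Pass to the time $\tau=\int_0^t(1+W/\eta^2+|Z|_{-2})\,dt$, whose range has
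length at most $T+2$. Denote increments between $\tau_1$ and
$\tau_2=\tau_1+h$ by the subscript $12$. Then
$\tn{X_{12}}\le C\eta h^\theta$ and $|\int_1^2Z\,dt|_{-2}\le h$. Put
\[
{\cal R}_{12}=c_{12}-X_{12}\,c(\tau_1)-\int_1^2Z\,dt
=\int_1^2X'\,[c-c(\tau_1)]\,dt,
\]
\[
K=\sup\frac{|{\cal R}_{12}|_{-3}}{h^{3\theta/\nu}},\qquad
K'=\sup\frac{|c_{12}|_{-\nu'}}{h^{\theta\nu'/\nu}} .
\]
Both suprema are finite. Indeed, $c$ is Lipschitz in $|\cdot|_{-2}$ and
bounded in $|\cdot|_0$, hence H\"older of order $\nu'/2$ in
$|\cdot|_{-\nu'}$. Moreover $\theta\nu'/\nu<\nu'/2$ and
$3\theta/\nu<3/2<1+\nu'/2$.

We have ${\cal R}_{13}={\cal R}_{12}+{\cal R}_{23}+X_{23}c_{12}$. Taking
$\tau_2$ to be the midpoint gives $K\le2^{1-3\theta/\nu}K+C\eta K'$. Since
$3\theta>\nu$, it follows that $K\le C\eta K'$.

To bound $K'$, split $c_{12}$ at the index $J=h^{-\theta/\nu}$. Use
$|c|_0\le1$ above $J$ and the definition of ${\cal R}$ below it:
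\[
|c_{12}|_{-\nu'}\le
J^{-\nu'}\bigl(2+C\eta h^\theta J^\nu+Kh^{3\theta/\nu}J^3+hJ^2\bigr)
\le h^{\theta\nu'/\nu}(C+K).
\]
Thus $K'\le C+K$, and $K\le C\eta$ if $\eta_0$ is small. Apply the bounds for
$X_{12}$ and ${\cal R}_{12}$ to the whole interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pos}]
In case (b), $\kappa\in H^\beta$ for some $\beta>1/2$ by Sobolev embedding.
In both cases we may assume $\beta\le3/4$. Take $\alpha=\beta-1/2$,
$\eps=\lambda^{1-2\beta}$, $1/2<\theta<\beta$ and $\nu=3/2+\epsilon_0$, with
$\epsilon_0>0$ small. Let $\tilde b$ be the standard smoothing of $b$ in the
variable $t$, and let $X$ be a primitive of the matrix in
Eq.~(\ref{coupled}). By Eq.~(\ref{D}), the weights
$w_{ln}=D_{ln}^2(l^{-2\nu}+l^{-6}n^{2\nu'})$ satisfy
\be\label{weights}
\sum_{l,n}w_{ln}\max(l,n)^{\epsilon_0}<\infty .
\ee
The largest contributions are $l^{-1-\epsilon_0}$ near the diagonal and
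$l^{-6}n^{-1-\epsilon_0}$ for $n\ge2l$. In particular $X$ is Lipschitz. Also
$\int|F+E|_{-2}\,dt\le CM$, so Lemma~\ref{young} applies, with $CM$ in place
of $M$, whenever $\eta\le\eta_0$.

For $k=k_{mj}$, the condition (\ref{quant}) gives $c_j(T)=c_j(0)$. Hence
Lemma~\ref{young} and Eq.~(\ref{overlap}) give, for every $v$,
\[
|\ip{B_kv}{u_{mj}}|\le Cj^C(\eta+\eps+\lambda^{-\alpha})
\bigl(\|v\|+\|B_kv\|\bigr).
\]
Choose $v=B_k(1+B_k^2)^{-1}u_{mj}$. The left side is then $d^2$, while
$\|v\|$ and $\|B_kv\|$ are at most $d$. Therefore
\be\label{master}
d(u_{mj},k_{mj})\le Cj^C(\eta+\eps+\lambda^{-\alpha}).
\ee
This also holds if $\eta>\eta_0$, because $d\le1$.

It remains to estimate $\eta$. Expand $b$ in $e^{iNt}$, with
$N\in(2\pi/T)\mathbb Z$, and write $\langle x\rangle=1+|x|$. By Parseval's
identity, the increment of $\int^te^{i\omega t'}\tilde b'(t')\,dt'$ over a
step $h$ has squared $L^2(0,T)$ norm at most
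\[
C\sum_{|N|\le\lambda^2}N^2|\hat b(N)|^2\min(h^2,|N+\omega|^{-2}).
\]
Integrating against $|h|^{-1-2\theta}dh$ over $|h|\le T$ gives
\be\label{S}
\eta^2\le C\sum_{l\ne n}w_{ln}S(\lambda a_{ln}),\qquad
S(\omega)=\sum_{|N|\le\lambda^2}N^2|\hat b(N)|^2
\langle N+\omega\rangle^{2\theta-2}.
\ee

For (b) we may assume $p<2$; let $p'$ be the conjugate exponent. The
Hausdorff--Young inequality gives $N^2|\hat b(N)|^2\in\ell^{p'/2}$. If
$\theta$ is close to $1/2$, then $\langle N\rangle^{2\theta-2}$ lies in the
dual space. So $S$ is bounded and tends to zero as $|\omega|\to\infty$,
uniformly in $\lambda$. By Eq.~(\ref{weights}) and dominated convergence,
$\eta\to0$. This proves (b).

For (a), average over $\Lambda^3\le m<2\Lambda^3$ at fixed
$j\le(2\Lambda^3)^\delta$. The numbers $\lambda=k_{mj}^{1/3}$ are of size
$\Lambda$ and have spacing $\asymp\Lambda^{-2}$. Since $2\theta-2>-1$, the
mean of $\langle N+\lambda a_{ln}\rangle^{2\theta-2}$ is at most
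$C\Lambda^{-3}+C\langle\Lambda a_{ln}\rangle^{2\theta-2}$; the first term
accounts for the values nearest to resonance. For $|N|\ge C\Lambda|a_{ln}|$,
the mean is also at most $C\langle N\rangle^{2\theta-2}$. The mean of
$S(\lambda a_{ln})$ is therefore at most
\[
C\|b\|_{H^\beta}^2\bigl(\Lambda^{1-4\beta}
+\langle\Lambda a_{ln}\rangle^{2\theta-2\beta}\bigr)
\le C\Lambda^{-\delta_1}\max(l,n)^{\epsilon_0},
\]
where $\delta_1=\min(2\beta-2\theta,3\epsilon_0)$ and we used
Eq.~(\ref{airy}). By Eq.~(\ref{weights}), the mean of $\eta^2$ is
$O(\Lambda^{-\delta_1})$. So for each $j$ we have
$\eta\le\Lambda^{-\delta_1/4}$, except for $O(\Lambda^{3-\delta_1/2})$ values
of $m$. Take the union of these exceptions over $j$ and over dyadic ranges of
$m$. For small $\delta$, Eq.~(\ref{master}) proves (a).
\end{proof}

We turn to the counterexamples. A ripple of the curvature with frequency
$\lambda a_{21}$ drives Rabi oscillations between the first two radial modes,
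but only for isolated $\lambda$. A ripple whose frequency is swept along the
wall drives a Landau--Zener transition for a whole band of $\lambda$, at the
cost of half a derivative.

\begin{proof}[Proof of Theorem~\ref{neg}]
Let $Q(t)$ be a $\pi$-periodic H\"older function with $|Q|\le1$. Set
$\kappa=\kappa_0e^{3Q}$ and $ds=2^{1/3}\kappa^{-2/3}dt$ for
$0\le t\le2\pi$, with $\kappa_0$ chosen to make the total curvature $2\pi$.
The tangent turns by $\pi$ in each half period, so the curve closes and
bounds a centrally symmetric oval. Its curvature has the regularity of $Q$,
and $b=Q+\phi_0+{\rm const}$. The quantities $q$ and $L$ lie between positive
absolute constants. Below, $C_0,C_1,\dots$ are absolute constants, while $C$
and $o(1)$ may depend on the oval.

Let $\delta_0$ be a small absolute constant, to be fixed at the end. We take
$Q=\sum_rQ_r$, where $Q_r$ has frequency of order $\Lambda_r$. The
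$\Lambda_r$ grow so fast that $|Q|\le1$ and
\[
\sum_{r'<r}\|Q_{r'}\|_{C^2}\le\log\Lambda_r,\qquad
\sum_{r'>r}\|Q_{r'}\|_\infty\le\Lambda_r^{-2}.
\]
We drop the index $r$ from $\Lambda$, $\Theta$ and $g$.

In case (a), take a smooth cutoff $\chi_2$ supported in $(0,\pi)$ and equal
to $1$ near $I=[1,2]$. On $[0,\pi]$ put
\[
Q_r=2g\chi_2\frac{\sin\Theta}{\Theta'},\qquad
\Theta=\Lambda a_{21}\bigl(t+\tfrac12\delta_0t^2\bigr),\qquad
g=\frac{(\Lambda a_{21}\delta_0)^{1/2}}{D_{12}} .
\]
Then $|Q_r|\le C\Lambda^{-1/2}$ and $|Q_r'|\le C\Lambda^{1/2}$, so the
lacunary sum $Q$ lies in $C^{1/2}$. We consider the $m$ with
$k_{m1}^{1/3}/\Lambda\in[1+1.4\delta_0,\,1+1.6\delta_0]$ for some large $r$.
They form a set of positive upper density.

In case (b), let $\Lambda a_{21}$ be an even integer, and put
\[
Q_r=2g\frac{\sin\Theta}{\Theta'},\qquad \Theta=\Lambda a_{21}t,\qquad
g=\frac1{D_{12}} .
\]
Then $Q\in C^\alpha$ for every $\alpha<1$. For each $r$ we choose $m$ with
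$k_{m1}^{1/3}=\Lambda+O(\Lambda^{-2})$.

Let $|k-k_{m1}|\le\sqrt m$, so that $\lambda=k_{m1}^{1/3}+o(1)$. In both
cases $\phi_0\in C^{3/2}$. Let $\tilde\phi_0$ be its convolution with an even
mollifier of width $\lambda^{-4/5}$, so that
$\phi_0-\tilde\phi_0=O(\lambda^{-6/5})$ and
$\tilde\phi_0''=O(\lambda^{2/5})$. Then
$\tilde b=\sum_{r'\le r}Q_{r'}+\tilde\phi_0+{\rm const}$ satisfies
Eq.~(\ref{btilde}) with $\eps=\lambda^{-1/5}$, and
$\|\kappa\|_{(\lambda)}\le C\eps$. On $I$ we have
\[
\tilde b'=\sum_{\sigma=0,\pm1}g_\sigma e^{i\sigma\Theta}+O(\lambda^{-1/2}),
\qquad g_{\pm1}=g,\quad |g_0|\le C\log\lambda,\quad
|g_0'|\le C\lambda^{1/2},
\]
and, for large $r$,
\[
g^2\le C_0\delta_0\lambda,\qquad
|\Theta'/\lambda-a_{21}|\le C_0\delta_0,\qquad |\Theta''|\le C\lambda .
\]

The resonant part of Eq.~(\ref{coupled}) is the two-level system
\be\label{two}
A_1'=gD_{12}\,e^{i(\Theta-\lambda a_{21}t)}A_2,\qquad
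A_2'=-gD_{12}\,e^{-i(\Theta-\lambda a_{21}t)}A_1 .
\ee
It has a solution with $|A_1|^2+|A_2|^2=1$ such that, for large $r$,
\be\label{drop}
\hbox{the means of $|A_1|$ over $[1,1.2]$ and $[1.8,2]$ differ by more
than $1/4$.}
\ee
In case (b) we can take $A_1=\cos(t-1)+o(1)$. In case (a), put
$t_*=(\lambda/\Lambda-1)/\delta_0\in[1.3,1.7]$ and $\tau=gD_{12}(t-t_*)$.
After a constant phase is absorbed into $A_2$, the system becomes
\[
dA_1/d\tau=e^{i\tau^2/2}A_2,\qquad dA_2/d\tau=-e^{-i\tau^2/2}A_1 .
\]
By Zener's exact solution \cite{zener}, there is a solution with $|A_1|\to1$
as $\tau\to-\infty$ and $|A_1|\to e^{-\pi}$ as $\tau\to+\infty$. Since
$g\to\infty$, this gives (\ref{drop}).

We correct this solution for the nonresonant terms. Put
$\xi=(A_1,A_2,0,\dots)+\xi^1$, with
\[
\xi^1_l={\sum_{n,\sigma}}'\,
\frac{g_\sigma D_{ln}A_n\,e^{i(\sigma\Theta+\lambda a_{ln}t)}}
{i(\sigma\Theta'+\lambda a_{ln})} .
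\]
The sum runs over $n=1,2$ and $\sigma=0,\pm1$. It omits $n=l$ and the two
resonant triples $(l,n,\sigma)=(1,2,1)$ and $(2,1,-1)$. The only other
possible resonance is $a_l=2a_2-a_1\approx5.84$, and it does not occur,
because $a_3\approx5.52$ and $a_4\approx6.79$. For small $\delta_0$ the
denominators are therefore at least $\lambda a_l/C_1$ in modulus, and
\[
|\xi^1_l|\le C_2(g+|g_0|)\,\lambda^{-1}l^{-8/3}.
\]
Differentiating the exponentials in $\xi^1$ cancels the nonresonant part of
$X'(A_1,A_2,0,\dots)$, up to $O(\lambda^{-1/2})$. What remains in
$\xi'-X'\xi$ is $-X'\xi^1$, together with the terms in which the derivative
falls on $g_0$, $A_n$ or $\Theta'$. The $n$th column of $D$ has norm $O(n)$,
and $|A_n'|\le gD_{12}$. Hence
\[
\sup_I|\xi'-X'\xi|_0\le C_3g^2/\lambda+o(1)\le C_4\delta_0+o(1).
\]

Now let $d=d(u_{m1},k)$, and apply Lemma~\ref{modes} to the function $v$ of
Eq.~(\ref{quasi}). It has $M\le2$ and $\|f\|=d$. The matrix $X'$ is
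skew-Hermitian, and $\sum_ll^{4/3}|\xi_l|$ is bounded. So the following
identity holds, with absolutely convergent sums:
\[
\frac{d}{dt}\ip{c}{\xi}=\ip{c}{\xi'-X'\xi}+\ip{F+E}{\xi}.
\]
By the second bound in Eq.~(\ref{flux}), whose constant is absolute,
\be\label{osc}
\ip{c}{\xi}\hbox{ varies on $I$ by at most }C_5\delta_0+Cd+o(1).
\ee

On the other hand, $v$ is close to $u_{m1}$. Put
$\vartheta=k_{m1}s-a_1k_{m1}^{1/3}t$ and
$\hat p_l=p_l^+-\delta_{l1}L^{-1/2}e^{i\vartheta}$. By Eq.~(\ref{compare}),
and because $k/k_{m1}\to1$,
\[
\|\hat p_l+p_l^-\|_2\le Cd+o(1),\qquad l=1,2 .
\]
The functions $e^{-iks}\hat p_l$ and $e^{iks}p_l^-$ are bounded, and by
Eq.~(\ref{peq}) their derivatives are $O(\lambda^{3/2})$ in $L^1$. One
integration by parts against $e^{2iks}$ shows that the inner product of
$\hat p_l$ and $p_l^-$ is $o(1)$. Hence $\|\hat p_l\|_2\le Cd+o(1)$. Since
$|\xi^1|_0\to0$, it follows that
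\[
\bigl\|\,|\ip{c}{\xi}|-L^{-1/2}|A_1|\,\bigr\|_{L^2(I)}\le Cd+o(1).
\]
Together with (\ref{drop}) and (\ref{osc}), this gives
$1/4\le C_6\delta_0+Cd+o(1)$. Fixing $\delta_0<1/(8C_6)$ proves
Eq.~(\ref{fail}).
\end{proof}

We can now return to the angular momentum. Let ${\bf r}(s)$ be the boundary
point and $r_\perp(s)={\bf r}\times d{\bf r}/ds$. Extend $u_{mj}$ by zero,
and let ${\cal J}$ be the angular momentum operator about the origin. For
fixed $j$ and $m\to\infty$,
\be\label{plateau}
\ip{e^{i\tau{\cal J}/k}u_{mj}}{u_{mj}}\to
\frac1L\int_0^Le^{i\tau r_\perp(s)}\,ds .
\ee
Indeed, a rotation through the angle $\tau/k$ changes $z$ by $O(1/k)$ and $s$
by $\tau[r_\perp(s)+O(z+1/k)]/k$. By Eq.~(\ref{state}) and the continuity of
$\kappa$, it multiplies $u_{mj}$ by $e^{i\tau r_\perp(s)}$, up to $o(1)$ in
$L^2$.

By L\'evy's continuity theorem, the distribution of ${\cal J}/k$ therefore
tends to that of $r_\perp(s)$ with $s$ uniformly distributed. Under the
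hypotheses of Theorem~\ref{pos}, and for nonexceptional $m$, the same is true
of the normalized quasimodes (\ref{quasi}). This is the grazing limit of the
plateau described in Ref.~\cite{noeckel}. It extends from $k\min r_\perp$ to
$k\max r_\perp$, and it collapses only for a circle centered at the origin.
Yet by Eq.~(\ref{time}) and Theorem~\ref{pos}(a), the same wave remains in a
single state of the adapted basis for $m^{\delta/2}$ round trips, up to an
error $O(m^{-\delta/2})$.

Several questions remain. Our theorems concern quasimodes and long but finite
times. They do not say that $u_{mj}$ is close to one eigenfunction, and they
make no claim about invariant curves of the ray dynamics. We have not
optimized $\delta$, and the endpoint $H^{5/2}$ of the Sobolev scale is open.
Finally, we have treated perfectly reflecting walls only. For a dielectric
cavity, Lemma~\ref{modes} would have to be extended to the evanescent field
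outside, whereas Lemma~\ref{young} does not involve the boundary condition.

\end{document}
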